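\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Circ}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the nonlocal approximation\\ of the area in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

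\begin{document}

\maketitle

\begin{abstract}
\noindent
Caselli, Freguglia and Picenni proved that the rescaled fractional $s$-mass of codimension two surfaces in $\R^n$ $\Gamma$-converges to the area as $s\to1^-$. We give a short, self-contained proof of this theorem and of its local versions. The sharp lower bound comes from averaging the degree over all circles and applying Plancherel's theorem. It requires no discretization and no Ginzburg--Landau theory.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof that the fractional $s$-mass of \cite{CFP} approximates the $(n-2)$-dimensional area in $\R^n$, $n\ge3$. We begin with the definition of this quantity.

By a \emph{surface} we mean
\begin{equation}\label{eq:Sigma}
\Sigma=d_1\Sigma_1\cup\dots\cup d_m\Sigma_m,
\end{equation}
where the $d_i$ are positive integers and the $\Sigma_i\subset\R^n$ are disjoint, compact, connected, oriented $C^2$ submanifolds of dimension $n-2$ without boundary. We regard $\Sigma$ both as a set and as an integral current. Its multiplicity function, equal to $d_i$ on $\Sigma_i$, is denoted by $\theta$. For a closed curve $\gamma$ that misses $\Sigma$, we put $\link(\gamma,\Sigma):=\sum_i d_i\link(\gamma,\Sigma_i)$.

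For $s\in[0,1)$, an open set $\Omega\subseteq\R^n$ and $u\colon\R^n\to\mathbb C$, let
\[
[u]_{s,\Omega}^2:=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{n+1+s}}\,dx\,dy .
\]
This is the squared seminorm of $H^{\frac{1+s}2}(\Omega)$. The same integral over $(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)$ is denoted by $\mathcal E_s(u,\Omega)$.

Now let $s\in(0,1)$. The class $\mathfrak F_s(\Sigma)$ consists of the maps $u\in C^1(\R^n\setminus\Sigma;\Sp^1)$ such that $[u]_{s,\R^n}<\infty$ and
\[
|\deg(u,\gamma)|=|\link(\gamma,\Sigma)|\qquad\text{for every bi-Lipschitz image $\gamma\subset\R^n\setminus\Sigma$ of $\Sp^1$.}
\]
The class $\mathfrak F^w_s(\Sigma)\supseteq\mathfrak F_s(\Sigma)$ of \emph{weakly linking} maps consists of the $u\colon\R^n\to\Sp^1$ for which some sequence in $\mathfrak F_s(\Sigma)$ converges to $u$ in $H^\alpha_{\rm loc}(\R^n)$ for all $0<\alpha<\frac{1+s}2$. The \emph{fractional $s$-mass} is
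\[
\M_s(\Sigma):=\inf\big\{[u]^2_{s,\R^n}:u\in\mathfrak F^w_s(\Sigma)\big\}.
\]
The infimum is attained \cite{CFP}, but we shall not use this.

\subsection{Main result}

Let $\omega_{n-1}:=\Ha^{n-1}(\Sp^{n-1})$, and let $\F$ be the flat norm of boundaries (see Subsection~\ref{sbs:flat}). The following is \cite[Theorem~1.1]{CFP}.

\begin{teo}\label{teo:main}
For every surface $\Sigma$ as in \eqref{eq:Sigma},
\[
\Gamma\text{-}\lim_{s\to1^-}(1-s)^2\,\M_s(\Sigma)=\frac{2\pi\omega_{n-1}}{n}\sum_{i=1}^m d_i\,\Ha^{n-2}(\Sigma_i),
\]
where the distance between two surfaces $\Sigma$ and $\Sigma'$ is $\F(\Sigma-\Sigma')$.
\end{teo}

Localizing our argument costs almost nothing, so we also prove the two stronger estimates \cite[Propositions~1.2 and~1.3]{CFP}.

\begin{prop}[Lower bound]\label{prop:lower}
Let $\Sigma^s$ and $\Sigma$ be surfaces with $\F(\Sigma^s-\Sigma)\to0$ as $s\to1^-$, and let $u_s\in\mathfrak F_s^w(\Sigma^s)$. Then, for every open set $\Omega\subseteq\R^n$,
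\[
\liminf_{s\to1^-}\,(1-s)^2[u_s]^2_{s,\Omega}\ge\frac{2\pi\omega_{n-1}}{n}\int_{\Sigma\cap\Omega}\theta\,d\Ha^{n-2}.
\]
\end{prop}

\begin{prop}[Upper bound]\label{prop:upper}
For every surface $\Sigma$ there is a map $u\in\bigcap_{0<s<1}\mathfrak F_s(\Sigma)$ such that, for every open set $\Omega\subseteq\R^n$,
\[
\limsup_{s\to1^-}\,(1-s)^2\mathcal E_s(u,\Omega)\le\frac{2\pi\omega_{n-1}}{n}\int_{\Sigma\cap\overline\Omega}\theta^2\,d\Ha^{n-2}.
\]
\end{prop}

The difficulty lies in the lower bound, and our idea for it is the following. On a round circle, the degree $N$ of $u$ is close to the normalized circulation $a$ of $v\times\nabla v$, where $v$ is a mollification of $u$. Since $N$ is an integer, $|N|$ is bounded by $a^2$, up to the error $2|N-a|$. The integral of $a^2$ over \emph{all} circles is a translation invariant quadratic form in $v\times\nabla v$, and Plancherel's theorem bounds it by $\int|\nabla v|^2$. This yields an inequality for each fixed $s$ (Proposition~\ref{prop:fixed}), whose constant becomes sharp as $s\to1^-$.

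\subsection{Motivation and related works}

In codimension one, the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS} $\Gamma$-converges to the perimeter after rescaling \cite{ADM}. Serra \cite{Serra} proposed a counterpart in higher codimension, and Caselli, Freguglia and Picenni \cite{CFP} developed it in codimension two and proved Theorem~\ref{teo:main}. In \cite{CFP2} they extended the theorem to general currents on closed manifolds, and deduced equi-coercivity from the Ginzburg--Landau compactness theorem of \cite{ABO05}. We do not treat these extensions here.

The lower bound in \cite{CFP} takes several stages. After flattening $\Sigma$, the energy is compared with an average of lattice energies, following Solci \cite{Solci}. These are compared with Ginzburg--Landau energies of piecewise affine interpolations, following Alicandro and Cicalese \cite{AC}. A selection of good lattices, cubes, slices and squares then transfers the degree to the interpolations. The sharp constant finally comes from an estimate of Jerrard \cite{Jerrard}, as refined by Alberti, Baldo and Orlandi \cite{ABO05}, which rests on the vortex ball construction \cite{Jerrard,Sandier}. Related fractional energies are also treated by comparison with Ginzburg--Landau functionals in \cite{ABSS}. For the upper bound, \cite{CFP} builds a competitor from Seifert hypersurfaces and computes its energy in charts.

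None of these steps is needed below. Apart from textbook analysis and geometry, we use only the two classical formulas for the linking number. To our knowledge, this is the first proof of Theorem~\ref{teo:main} that is independent of the Ginzburg--Landau lower bounds.

Several ingredients have precedents. Mihaila and Seguin \cite{MS} define a fractional measure by integrating over all the disks that meet a submanifold an odd number of times. The geometric side of Proposition~\ref{prop:fixed} is a variant of their functional, with the linking number in place of the parity. Integrals of squared linking numbers go back at least to Banchoff and Pohl \cite{BP}. Lemma~\ref{lem:plancherel} is an analogue for circulations of the Fefferman--de la Llave formula \cite{FL,HS}, which writes a Coulomb energy as the integral over all balls of the squared enclosed charge. The inequality $N^2\ge|N|$ also drives the ball construction. The control of degrees through an extension to a half-space is standard for $H^{1/2}$ maps, see \cite{BBM04}.

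Our competitor is the classical solid angle map, studied in every dimension by Borodzik, Dangskul and Ranicki \cite{BDR}, and we bound its energy by the usual translation estimate, as in \cite{BBM01}. Two elementary devices are kept from \cite{CFP}: the change of variable that precedes Fatou's lemma in Subsection~\ref{sbs:lower}, and the splitting of multiplicities into parallel copies.

\bigskip\noindent
\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation and proves three preliminary lemmas. Section~\ref{sec:linking} constructs the competitor and proves the inequality at fixed $s$. Section~\ref{sec:proof} deduces the two propositions and the theorem. Section~\ref{sec:general}, which is not needed for the theorem, adapts the argument to the pointwise limit.

\section{Definitions and notations}\label{sec:prelim}

For $A\subseteq\R^n$ and $\delta>0$ we set $A_\delta:=\{x:\dist(x,A)<\delta\}$. We denote by $\Gr$ the Grassmannian of oriented $2$-planes in $\R^n$, and by $dL$ its invariant probability measure. Given $L\in\Gr$, we write $(e_1,e_2)$ for a positive orthonormal basis of $L$, and $D_{L,r}\subset L$ for the disk of radius $r$ centered at the origin. For $y\in\Sigma$, we write $\tau(y)$ for a positive orthonormal basis of $T_y\Sigma$, and we set
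\[
J_L(y):=\det(e_1,e_2,\tau(y)).
\]

\subsection{Linking number}

Let $\gamma\colon\Sp^1\to\R^n\setminus\Sigma$ be a Lipschitz curve, not necessarily simple. The integer $\link(\gamma,\Sigma_i)$ is the degree of the map $(t,y)\mapsto(\gamma(t)-y)/|\gamma(t)-y|$ from $\Sp^1\times\Sigma_i$ to $\Sp^{n-1}$. Writing this degree as an integral gives Gauss's formula
\begin{equation}\label{eq:gauss}
\link(\gamma,\Sigma)=\pm\frac1{\omega_{n-1}}\int_{\Sp^1}\int_\Sigma\frac{\det(\gamma(t)-y,\gamma'(t),\tau(y))}{|\gamma(t)-y|^n}\,\theta(y)\,d\Ha^{n-2}(y)\,dt.
\end{equation}

For round circles we use the notation
\[
\ell^\Sigma_{L,r}(x):=\link(x+\partial D_{L,r},\Sigma).
\]
This is defined for $x$ outside the null set $\Sigma-\partial D_{L,r}$, and where defined it is locally constant in $(L,r,x)$. The linking number is also an intersection number (see for instance \cite[Section~2.11]{ABO03}): if moreover the disk $x+D_{L,r}$ is transversal to $\Sigma$, then
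\begin{equation}\label{eq:intersection}
\ell^\Sigma_{L,r}(x)=\pm\sum_{y\in\Sigma\cap(x+D_{L,r})}\theta(y)\,\sign J_L(y).
\end{equation}
The signs in \eqref{eq:gauss} and \eqref{eq:intersection} depend only on $n$ and play no role.

\subsection{Fractional Sobolev spaces}

Fix a radial, radially non-increasing function $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$. The \emph{extension} of $u\in L^\infty(\R^n;\mathbb C)$ is the smooth function
\[
U(x,t):=\int u(x+tz)\,\psi(z)\,dz,\qquad x\in\R^n,\ t>0.
\]
It satisfies $|U|\le\|u\|_\infty$. We write $\nabla U=(\nabla_xU,\partial_tU)$.

\begin{lemma}\label{lem:extension}
There are positive constants $C_0=C_0(n)$ and $c_s=c_s(n)$, with $c_s\to n/\omega_{n-1}$ as $s\to1^-$, such that
\[
\int_0^\delta\!\!\int_A t^{-s}|\nabla_xU|^2\,dx\,dt\le c_s[u]^2_{s,A_\delta},
\qquad
\int_0^\delta\!\!\int_A t^{-s}|\nabla U|^2\,dx\,dt\le C_0[u]^2_{s,A_\delta}
\]
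for all $u\in L^\infty(\R^n;\mathbb C)$, $s\in[0,1)$, $\delta>0$ and all open sets $A$.
\end{lemma}

\begin{proof}
Write $-\nabla\psi(z)=k(z)z$, where $k\ge0$ is bounded, radial and supported in $B_1$. Put $f_x(h):=u(x+h)-u(x)$. We differentiate the kernel, and use that $\nabla\psi$ and $\operatorname{div}(z\psi)$ have zero mean, to get
\[
\nabla_xU=\frac1t\int f_x(tz)\,z\,k(z)\,dz,\qquad
\partial_tU=-\frac1t\int f_x(tz)\operatorname{div}(z\psi)\,dz.
\]
Since $\int z_iz_jk=-\int z_i\partial_j\psi=\delta_{ij}$, the coordinate functions are orthonormal in $L^2(k\,dz)$. The inequalities of Bessel and Cauchy--Schwarz give, respectively,
\[
|\nabla_xU|^2\le\frac1{t^2}\int|f_x(tz)|^2k(z)\,dz,\qquad
|\partial_tU|^2\le\frac C{t^2}\int_{B_1}|f_x(tz)|^2\,dz.
\]
Substituting $t=r/|z|$ and using polar coordinates, we find
\[
\int_0^\delta\frac{dt}{t^{2+s}}\int|f_x(tz)|^2k(z)\,dz\le c_s\int_{B_\delta}\frac{|f_x(h)|^2}{|h|^{n+1+s}}\,dh,
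\qquad c_s:=\frac1{\omega_{n-1}}\int|z|^{1+s}k(z)\,dz.
\]
Integration over $x\in A$ proves the first estimate, and $c_s\to n/\omega_{n-1}$ because $\int|z|^2k=n$. The same computation, with the indicator function of $B_1$ in place of $k$, bounds the term $\partial_tU$. In both cases the constant is bounded for $s\in[0,1)$, and the second estimate follows.
\end{proof}

\subsection{Averaging over circles}

The normalized circulation of a vector field $j$ along the circle $x+\partial D_{L,r}$ is
\[
\Circ_{L,r}j(x):=\frac1{2\pi}\oint_{\partial D_{L,r}}j(x+z)\cdot dz .
\]

\begin{lemma}\label{lem:plancherel}
For every $j\in L^2(\R^n;\R^n)$,
\[
\int_{\Gr}dL\int_0^\infty\frac{dr}{r^3}\int_{\R^n}(\Circ_{L,r}j)^2\,dx\le\frac1{2(n-1)}\int_{\R^n}|j|^2\,dx.
\]
\end{lemma}

\begin{proof}
We use unitary Fourier transforms. Let $g(|\cdot|)$ be the transform of the indicator function of the unit disk of $\R^2$. Plancherel's theorem in the plane gives $2\pi\int_0^\infty g(t)^2\,t\,dt=\pi$.

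Let $\xi_L=\xi_1e_1+\xi_2e_2$ be the projection of $\xi\in\R^n$ onto $L$. When $\xi_L\ne0$, set $\nu_L(\xi):=(\xi_1e_2-\xi_2e_1)/|\xi_L|$. By Green's formula in $D_{L,r}$,
\[
\widehat{\Circ_{L,r}j}(\xi)=\frac1{2\pi}\oint_{\partial D_{L,r}}e^{\ii\xi\cdot z}\,\hat\jmath(\xi)\cdot dz
=\ii\,r^2|\xi_L|\,g(r|\xi_L|)\;\hat\jmath(\xi)\cdot\nu_L(\xi).
\]
Consequently
\[
\int_0^\infty\big|\widehat{\Circ_{L,r}j}(\xi)\big|^2\,\frac{dr}{r^3}=\frac12\,|\hat\jmath(\xi)\cdot\nu_L(\xi)|^2 .
\]
Fix $\xi\neq0$. The unit vector $\nu_L(\xi)\in\xi^\perp$ is defined for almost every $L$, and its distribution is invariant under the rotations that fix $\xi$. It is therefore uniformly distributed on the unit sphere of $\xi^\perp$, so that
\[
\int_\Gr|\hat\jmath(\xi)\cdot\nu_L(\xi)|^2\,dL\le\frac{|\hat\jmath(\xi)|^2}{n-1}.
\]
We conclude by integrating in $\xi$ and applying Plancherel's theorem in $\R^n$.
\end{proof}

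The same factor $n-1$ appears in the constant of Crofton's formula:
\begin{equation}\label{eq:crofton}
\int_\Gr|J_L(y)|\,dL=\frac1{n-1}.
\end{equation}
We recall how to compute it. A standard Gaussian vector in $\R^k$ has mean length $m_k=\sqrt2\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$, so two independent ones span a parallelogram of mean area $m_km_{k-1}=k-1$. For $k=n$, the plane $L$ of this parallelogram is uniformly distributed and independent of its area. Projecting onto $(T_y\Sigma)^\perp$ multiplies the area by $|J_L(y)|$ and produces the case $k=2$. Hence $(n-1)\int_\Gr|J_L(y)|\,dL=1$.

\subsection{Flat convergence of boundaries}\label{sbs:flat}

For two surfaces, $\F(\Sigma'-\Sigma)$ is the infimum of the masses of the integral $(n-1)$-currents with boundary $\Sigma'-\Sigma$. We need only the following immediate consequence of the definition: for every smooth, compactly supported $(n-2)$-form $\eta$,
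\begin{equation}\label{eq:flat}
|\langle\Sigma'-\Sigma,\eta\rangle|\le\|d\eta\|_\infty\,\F(\Sigma'-\Sigma).
\end{equation}

We measure the area of $\Sigma$ in an open set $A$, as seen by circles of radius $r$, by
\begin{equation}\label{eq:mu}
\mu_r(\Sigma,A):=\frac{n-1}{\pi r^2}\int_\Gr dL\int_A|\ell^\Sigma_{L,r}(x)|\,dx .
\end{equation}

\begin{lemma}\label{lem:lsc}
If $\F(\Sigma^k-\Sigma)\to0$ and $r_k\to0^+$, then for every open set $A$
\[
\liminf_{k\to\infty}\mu_{r_k}(\Sigma^k,A)\ge\int_{\Sigma\cap A}\theta\,d\Ha^{n-2}.
\]
\end{lemma}

\begin{proof}
Fix $L\in\Gr$ and $\phi\in C_c^\infty(A)$ with $|\phi|\le1$. Let $\eta_L$ be the constant $(n-2)$-form $\det(e_1,e_2,\cdot)$, and let $\phi_k(y)$ be the mean of $\phi$ on $y-D_{L,r_k}$.

Consider the map $(z,y)\mapsto y-z$ from $D_{L,r_k}\times\Sigma^k$ to $\R^n$. Its Jacobian determinant is $J_L(y)$, and the preimages of $x$ correspond to the points of $\Sigma^k\cap(x+D_{L,r_k})$. Almost every $x$ is a regular value, so \eqref{eq:intersection} and the area formula give
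\[
\frac1{\pi r_k^2}\int\phi\;\ell^{\Sigma^k}_{L,r_k}\,dx=\pm\langle\Sigma^k,\phi_k\eta_L\rangle .
\]
We have $\phi_k\to\phi$ uniformly and $\|\nabla\phi_k\|_\infty\le\|\nabla\phi\|_\infty$. By \eqref{eq:flat}, it follows that $\langle\Sigma^k,\phi_k\eta_L\rangle\to\langle\Sigma,\phi\,\eta_L\rangle=\int_\Sigma\phi\,J_L\,\theta\,d\Ha^{n-2}$. Taking the supremum over $\phi$, we obtain
\[
\liminf_{k\to\infty}\frac1{\pi r_k^2}\int_A|\ell^{\Sigma^k}_{L,r_k}|\,dx\ge\int_{\Sigma\cap A}|J_L|\,\theta\,d\Ha^{n-2}.
\]
Now integrate in $L$, using Fatou's lemma and \eqref{eq:crofton}.
\end{proof}

\section{Prescribing singularities and weakly linking maps}\label{sec:linking}

\subsection{Existence of a competitor}

Gauss's formula itself provides a map with the required degrees.

\begin{lemma}\label{lem:competitor}
Let $\Sigma$ be a surface and $\varrho:=\dist(\cdot,\Sigma)$. There is a map $u\in C^\infty(\R^n\setminus\Sigma;\Sp^1)$, equal to $1$ outside a compact set, such that $|\deg(u,\gamma)|=|\link(\gamma,\Sigma)|$ for all closed Lipschitz curves $\gamma$ in $\R^n\setminus\Sigma$, and
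\begin{equation}\label{eq:gradient}
|\nabla u|\le\frac{d_i}{\varrho}+C|\log\varrho|\qquad\text{near each }\Sigma_i .
\end{equation}
\end{lemma}

\begin{proof}
Define a smooth vector field $b$ on $\R^n\setminus\Sigma$ by
\[
b(x)\cdot v:=\frac{2\pi}{\omega_{n-1}}\int_\Sigma\frac{\det(x-y,v,\tau(y))}{|x-y|^n}\,\theta(y)\,d\Ha^{n-2}(y),\qquad v\in\R^n .
\]
By \eqref{eq:gauss}, $\oint_\gamma b=\pm2\pi\link(\gamma,\Sigma)\in2\pi\Z$ for every closed curve $\gamma$. Hence $w(x):=\exp(\ii\int_{x_0}^xb)$ does not depend on the path, and defines a smooth map on the connected set $\R^n\setminus\Sigma$. It has the required degrees, and $|\nabla w|=|b|$.

Let $B$ be a ball containing $\Sigma$. Its exterior is simply connected because $n\ge3$, so there we can write $w=e^{\ii\varphi}$. Take $\chi\in C^\infty_c(\R^n)$ equal to $1$ near $\overline B$, and set $u:=w\,e^{\ii(\chi-1)\varphi}$, the exponent being zero in $\overline B$. This changes no degree, and $u=1$ outside the support of $\chi$.

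It remains to estimate $b(x)$ for $x$ near $\Sigma_i$. Place the origin at the point of $\Sigma_i$ nearest to $x$, so that $x\perp T_0\Sigma$ and $|x|=\varrho$. Since $\Sigma$ is compact and $C^2$, there are $C$ and a small $r_0>0$, independent of $x$, such that $\Sigma\cap B_{r_0}$ lies in a graph
\[
\{y=z+f(z):z\in T_0\Sigma,\ |z|<r_0\}\subset\Sigma_i,\qquad|f(z)|\le C|z|^2,\quad|Df(z)|\le C|z|.
\]
For $\varrho<r_0/2$, the rest of $\Sigma$ gives a bounded contribution to $b(x)$. On the graph, put $R:=|x-z|=(\varrho^2+|z|^2)^{1/2}$. The area element is at most $1+CR$, and $|x-y|\ge R(1-CR)\geq R/2$. Moreover $y$ is within $C|z|^2$ of the vector $z+Df(z)z\in T_y\Sigma$, so that $|\det(x-y,v,\tau(y))|\le\varrho+CR^2$ when $|v|=1$. Therefore
\[
|b(x)|\le\frac{2\pi d_i}{\omega_{n-1}}\int_{\{|z|<r_0\}}\Big(\frac{\varrho}{R^n}+\frac{C}{R^{n-2}}\Big)\,dz+C\le\frac{d_i}\varrho+C|\log\varrho|,
\]
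where we used $\int_{\R^{n-2}}(1+|z|^2)^{-n/2}\,dz=\pi^{\frac n2-1}/\Gamma(\tfrac n2)=\omega_{n-1}/(2\pi)$.
\end{proof}

\subsection{Linking with circles}

The integrality of the degree enters the lower bound only through the inequality
\begin{equation}\label{eq:integer}
|N|\le a^2+2|N-a|\qquad\text{for all }N\in\Z,\ a\in\R .
\end{equation}
It is trivial for $N=0$. Otherwise $|N|\le2|N|-1\le(2|a|-1)+2|N-a|$, and $2|a|-1\le a^2$.

\begin{lemma}\label{lem:circles}
Let $u\in\mathfrak F^w_s(\Sigma)$, let $U$ be its extension, and set $j_\ep:=\operatorname{Im}(\overline U\,\nabla_xU)(\cdot,\ep)$. Then, for every bounded open set $A$, every $L\in\Gr$ and all $r,\ep>0$,
\begin{equation}\label{eq:circles}
\int_A|\ell^\Sigma_{L,r}|\,dx\le\int_A(\Circ_{L,r}j_\ep)^2\,dx+2r\int_0^\ep\!\!\int_{A_r}|\nabla U|^2\,dx\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u\in\mathfrak F_s(\Sigma)$, and let $\gamma=x+\partial D_{L,r}$ miss $\Sigma$. As $t\to0^+$ we have $U(\cdot,t)\to u$ in $C^1$ near $\gamma$, hence $\Circ_{L,r}j_t(x)\to\deg(u,\gamma)$. Writing $U=U^1+\ii U^2$, the differential of the form $\operatorname{Im}(\overline U\,dU)$ is $2\,dU^1\wedge dU^2$, whose norm is at most $|\nabla U|^2$. Stokes' theorem on the cylinder $\gamma\times[t,\ep]$ thus gives, as $t\to0^+$,
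\[
|\deg(u,\gamma)-\Circ_{L,r}j_\ep(x)|\le\frac1{2\pi}\int_0^\ep\!\!\int_\gamma|\nabla U|^2\,d\Ha^1\,dt .
\]
Since $|\deg(u,\gamma)|=|\ell^\Sigma_{L,r}(x)|$, inequality \eqref{eq:integer} yields
\[
|\ell^\Sigma_{L,r}(x)|\le(\Circ_{L,r}j_\ep(x))^2+\frac1\pi\int_0^\ep\!\!\int_{\partial D_{L,r}}|\nabla U(x+z,t)|^2\,d\Ha^1(z)\,dt .
\]
Integrating over $x\in A$, we obtain \eqref{eq:circles}.

A general $u\in\mathfrak F^w_s(\Sigma)$ is a limit in $H^{1/2}_{\rm loc}$ of maps $u_k\in\mathfrak F_s(\Sigma)$. The corresponding fields $j_\ep$ converge locally uniformly. Moreover $\nabla U_k\to\nabla U$ in $L^2(A_r\times(0,\ep))$, by Lemma~\ref{lem:extension} applied to $u_k-u$ with $s=0$. So \eqref{eq:circles} passes to the limit.
\end{proof}

\subsection{A lower bound for the fractional mass at fixed \texorpdfstring{$s$}{s}}

We now integrate \eqref{eq:circles} in all of its parameters.

\begin{prop}\label{prop:fixed}
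There are constants $\kappa_s=\kappa_s(n)>0$, with $\kappa_s\to2\pi\omega_{n-1}/n$ as $s\to1^-$, such that
\[
(1-s)\,[u]^2_{s,A_{2\delta}}\ge\kappa_s\int_0^\delta\mu_r(\Sigma,A)\,\frac{dr}{r^s}
\]
for every $s\in(0,1)$, every surface $\Sigma$, every $u\in\mathfrak F^w_s(\Sigma)$, every bounded open set $A$ and every $\delta>0$.
\end{prop}

\begin{proof}
Let $\lambda\in(0,1)$ and $0<\ep<\lambda\delta$. We multiply \eqref{eq:circles} by $2(n-1)r^{-3}$, and integrate over $L\in\Gr$ and $r\in(\ep/\lambda,\delta)$. All the circles involved lie in $A_\delta$, so we may apply Lemma~\ref{lem:plancherel} to the field equal to $j_\ep$ in $A_\delta$ and to zero elsewhere. Since $|j_\ep|\le|\nabla_xU(\cdot,\ep)|$, the result is
\[
2\pi\int_{\ep/\lambda}^\delta\mu_r(\Sigma,A)\,\frac{dr}r\le\int_{A_\delta}|\nabla_xU(x,\ep)|^2\,dx+\frac{4(n-1)\lambda}{\ep}\int_0^\ep\!\!\int_{A_\delta}|\nabla U|^2\,dx\,dt .
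\]
Next we multiply by $\ep^{-s}$ and integrate over $\ep\in(0,\lambda\delta)$. We exchange the order of integration, using
\[
\int_0^{\lambda r}\ep^{-s}\,d\ep=\frac{(\lambda r)^{1-s}}{1-s}\quad\text{on the left,}\qquad
\int_t^\infty\ep^{-1-s}\,d\ep=\frac{t^{-s}}s\quad\text{in the last term.}
\]
By Lemma~\ref{lem:extension}, applied on $A_\delta$, we arrive at
\[
\frac{2\pi\lambda^{1-s}}{1-s}\int_0^\delta\mu_r(\Sigma,A)\,\frac{dr}{r^s}\le\Big(c_s+\frac{4(n-1)C_0\lambda}{s}\Big)[u]^2_{s,A_{2\delta}} .
\]
The choice $\lambda=1-s$ proves the claim, with
\[
\kappa_s:=\frac{2\pi(1-s)^{1-s}}{c_s+4(n-1)C_0(1-s)/s}\longrightarrow\frac{2\pi\omega_{n-1}}n .\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Lower bound (proof of Proposition~\ref{prop:lower})}\label{sbs:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take an open set $A\Subset\Omega$, and $\delta>0$ with $A_{2\delta}\subseteq\Omega$. We apply Proposition~\ref{prop:fixed} and substitute $r=r_s(\sigma):=\delta\sigma^{1/(1-s)}$. This gives
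\[
(1-s)^2[u_s]^2_{s,\Omega}\ge\kappa_s\,\delta^{1-s}\int_0^1\mu_{r_s(\sigma)}(\Sigma^s,A)\,d\sigma .
\]
For each $\sigma\in(0,1)$ we have $r_s(\sigma)\to0$ as $s\to1^-$. By Fatou's lemma and Lemma~\ref{lem:lsc}, along any sequence $s\to1^-$,
\[
\liminf\,(1-s)^2[u_s]^2_{s,\Omega}\ge\frac{2\pi\omega_{n-1}}n\int_{\Sigma\cap A}\theta\,d\Ha^{n-2}.
\]
It remains to let $A$ increase to $\Omega$.
\end{proof}

\subsection{Upper bound (proof of Proposition~\ref{prop:upper})}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $u$ be the map of Lemma~\ref{lem:competitor}, and fix a small $\delta\in(0,1)$. The constants below do not depend on $s$ or $r$. Since $u-1\in L^2(\R^n)$, the pairs $(x,y)$ with $|x-y|\ge\delta$ contribute at most $C_\delta$ to $\mathcal E_s(u,\Omega)$. All the other pairs have $x\in\Omega_\delta$, so
\begin{equation}\label{eq:polar}
\mathcal E_s(u,\Omega)\le C_\delta+\int_0^\delta\frac{I(r)}{r^{s}}\,dr,\qquad
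I(r):=\int_{\Sp^{n-1}}\int_{\Omega_\delta}\frac{|u(x+re)-u(x)|^2}{r^2}\,dx\,de .
\end{equation}

The set $\{\varrho\le2r\}$ has volume at most $Cr^2$, so its contribution to $I(r)$ is bounded. For the other points $x\in\Omega_\delta$, the segment $[x,x+re]$ lies in $\Omega_{2\delta}\cap\{\varrho>r\}$, and the integrand is at most $\int_0^1|\partial_eu(x+tre)|^2\,dt$. As $\int_{\Sp^{n-1}}|\partial_eu|^2\,de=\frac{\omega_{n-1}}n|\nabla u|^2$, we get
\[
I(r)\le C+\frac{\omega_{n-1}}n\int_{\Omega_{2\delta}\cap\{\varrho>r\}}|\nabla u|^2\,dx .
\]

The region $\{\varrho\ge\delta\}$ contributes at most $C_\delta$ to this integral. In $\{\varrho<\delta\}$ we use polar coordinates $(\varrho,\vartheta)$ in the normal planes of $\Sigma$. The volume element is at most $(1+C\varrho)\,\varrho\,d\varrho\,d\vartheta\,d\Ha^{n-2}$, and the points of $\Omega_{2\delta}$ project into $\Sigma\cap\Omega_{3\delta}$. By \eqref{eq:gradient}, we have $|\nabla u|^2(1+C\varrho)\varrho\le d_i^2/\varrho+C|\log\varrho|$ near $\Sigma_i$. Hence
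\[
I(r)\le C_\delta+\frac{2\pi\omega_{n-1}}n\,|\log r|\int_{\Sigma\cap\Omega_{3\delta}}\theta^2\,d\Ha^{n-2}.
\]
Since $\int_0^1r^{-s}|\log r|\,dr=(1-s)^{-2}$, it follows from \eqref{eq:polar} that
\[
\mathcal E_s(u,\Omega)\le\frac{C_\delta}{1-s}+\frac{2\pi\omega_{n-1}}{n(1-s)^2}\int_{\Sigma\cap\Omega_{3\delta}}\theta^2\,d\Ha^{n-2}.
\]
With $\Omega=\R^n$, this shows that $u\in\mathfrak F_s(\Sigma)$ for every $s$. The stated bound follows by letting $s\to1^-$ and then $\delta\to0^+$.
\end{proof}

To pass from $\theta^2$ to $\theta$, we replace each $d_i\Sigma_i$ by $d_i$ parallel copies.

\begin{lemma}\label{lem:density}
For every surface $\Sigma$ there are surfaces $\Sigma^k$ of multiplicity one such that $\F(\Sigma^k-\Sigma)\to0$ and $\Ha^{n-2}(\Sigma^k)\to\sum_id_i\,\Ha^{n-2}(\Sigma_i)$.
\end{lemma}

\begin{proof}
Each $\Sigma_i$ has a continuous, nowhere vanishing normal field. This is classical, and it can also be read off the map $u$ that Lemma~\ref{lem:competitor} associates with $\Sigma_i$ alone, taken with multiplicity one. Let $S_y$ be the unit circle of $(T_y\Sigma_i)^\perp$, and for small $r>0$ consider the continuous normal field
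\[
X(y):=\int_{S_y}\big(\operatorname{Re}u(y+re)\big)\,e\,d\Ha^1(e).
\]
By \eqref{eq:intersection}, $u$ has degree $\pm1$ on $y+rS_y$. So, for a suitable arclength parametrization $e(t)$ of $S_y$, we have $u(y+re(t))=e^{\ii(t+\beta(t))}$ with $\beta$ periodic. By \eqref{eq:gradient}, $\beta'\le Cr|\log r|$, and by periodicity $\beta$ oscillates by at most $2\pi Cr|\log r|$. For constant $\beta$ we would have $|X(y)|=\pi$. Hence $X$ does not vanish if $r$ is small.

By uniform approximation we find a smooth vector field $Y$ on $\R^n$ that is nowhere tangent to $\Sigma$. Then $\Psi(y,t):=y+tY(y)$ is a $C^2$ embedding of $\Sigma\times[0,t_0]$ for some $t_0>0$. For large $k$, let
\[
\Sigma^k:=\bigcup_{i=1}^m\bigcup_{h=1}^{d_i}\Psi(\Sigma_i\times\{h/k\}),
\]
with the orientations inherited from the $\Sigma_i$. The areas converge as required. Moreover, $\Sigma^k-\Sigma$ is the boundary of the sum of the suitably oriented strips $\Psi(\Sigma_i\times[0,h/k])$, whose total area is $O(1/k)$.
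\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
If $\F(\Sigma^s-\Sigma)\to0$, choose $u_s\in\mathfrak F^w_s(\Sigma^s)$ with $[u_s]^2_{s,\R^n}\le\M_s(\Sigma^s)+1$. Proposition~\ref{prop:lower} with $\Omega=\R^n$ gives the $\Gamma$-liminf inequality.

For the $\Gamma$-limsup inequality, let $\Sigma^k$ be as in Lemma~\ref{lem:density}. By Proposition~\ref{prop:upper}, there is an increasing sequence $s_k\to1^-$ such that
\[
(1-s)^2\,\M_s(\Sigma^k)\le\frac{2\pi\omega_{n-1}}n\,\Ha^{n-2}(\Sigma^k)+\frac1k\qquad\text{for all }s\in[s_k,1).
\]
The family that equals $\Sigma^k$ for $s\in[s_k,s_{k+1})$ is a recovery family for $\Sigma$.
\end{proof}

\section{Possible generalizations}\label{sec:general}

Lemma~\ref{lem:plancherel} is tied to quadratic energies, and we make no claim about higher codimension. On the other hand, $|N|$ can be replaced in \eqref{eq:integer} by other functions of the degree. One such choice gives the pointwise limit predicted in \cite[Remark~1.4]{CFP}.

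\begin{prop}
For every surface $\Sigma$,
\[
\lim_{s\to1^-}(1-s)^2\,\M_s(\Sigma)=\frac{2\pi\omega_{n-1}}n\sum_{i=1}^md_i^2\,\Ha^{n-2}(\Sigma_i).
\]
\end{prop}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $d:=\max_id_i$ and $q(t):=\min\{t^2,d^2\}$. This function is $2d$-Lipschitz, so $q(N)\le a^2+2d\,|N-a|$. Using this instead of \eqref{eq:integer}, we obtain \eqref{eq:circles} with $q(\ell^\Sigma_{L,r})$ in place of $|\ell^\Sigma_{L,r}|$, and with the last term multiplied by $d$. Let $\tilde\mu_r$ be defined by the same replacement in \eqref{eq:mu}. Then Proposition~\ref{prop:fixed} holds for $\tilde\mu_r$, with $dC_0$ in place of $C_0$ in the formula for $\kappa_s$, which does not affect its limit. As in Subsection~\ref{sbs:lower}, it now suffices to show that $\liminf_{r\to0}\tilde\mu_r(\Sigma,A)\ge\int_\Sigma\theta^2\,d\Ha^{n-2}$ for an open ball $A\supset\Sigma$.

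Fix $L\in\Gr$. For almost every $h\in L^\perp$, the plane $h+L$ meets $\Sigma$ transversally, at finitely many points $y$. For small $r$ the disks $y+D_{L,r}$ are disjoint and contained in $A$, and $|\ell^\Sigma_{L,r}|=\theta(y)$ on each of them by \eqref{eq:intersection}. Fatou's lemma and the area formula give
\[
\liminf_{r\to0}\frac1{\pi r^2}\int_Aq(\ell^\Sigma_{L,r})\,dx\ge\int_{L^\perp}\sum_{y\in\Sigma\cap(h+L)}\theta(y)^2\,dh=\int_\Sigma|J_L|\,\theta^2\,d\Ha^{n-2}.
\]
We conclude by integrating in $L$, using Fatou's lemma and \eqref{eq:crofton}.
\end{proof}

\end{document}
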